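\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\RM}{\mathrm M}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title[Flatness of non-split spin local models]{A short proof of flatness for non-split orthogonal spin local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

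\begin{abstract}
Yang, Zachos and Zhao proved that the spin local model of a ramified quasi-split even orthogonal similitude group is flat, normal and Cohen--Macaulay with reduced special fiber, and that the naive local model is topologically flat. We give a short proof of this theorem, for every parahoric level and every residue characteristic $p>2$. At maximal level we write the special fiber in an orthogonal basis, and show by elementary means that its homogeneous coordinate ring has a basis indexed by nested lattice paths. Topological flatness follows, at all levels at once, from a one-parameter deformation. The proof does not use the Pappas--Zhu local model, admissible sets, or the representation theory of orthogonal groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integral models of Shimura varieties with parahoric level structure are usually singular, and their singularities are studied on local models. For data of PEL type, Rapoport and Zink \cite{RZ} defined these by linear algebra on lattice chains. G\"ortz \cite{Go1,Go2} proved that they are flat for unramified groups of types A and C. For even orthogonal groups flatness fails, and Pappas and Rapoport \cite{PR09} proposed to restore it by adding the \emph{spin condition}. The group-theoretic construction of Pappas and Zhu \cite{PZ} also gives a flat model, but it does not come with a moduli problem. We refer to \cite{PRS} for a survey.

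For split even orthogonal groups, Smithling \cite{Sm} proved topological flatness of the spin local model at Iwahori level, and Yang \cite{Y1,Y2} proved flatness at every level. The non-split case was settled by Yang, Zachos and Zhao \cite{YZZ}, and is an input to their later work \cite{YZZ2}. More recently, Louren\c{c}o, Richarz, Viehmann and Wedhorn \cite{LRVW} gave moduli descriptions of v-sheaf local models for general groups. These imply topological flatness statements, but leave the scheme structure aside.

The proof in \cite{YZZ} draws on several substantial results. Topological flatness is obtained by listing the Schubert cells at maximal level and applying the vertexwise criterion of Haines and He \cite{HH}. Reducedness at maximal level comes from a computation of the spin condition on an affine chart, from Hironaka's lemma, and from \cite[Theorem~1.11]{Y2}, which is proved with orthogonal bideterminants and representations of complex orthogonal groups. Both steps use the structure of the Pappas--Zhu local model, and hence Zhu's proof \cite{Zhu} of the coherence conjecture. Cohen--Macaulayness is taken from the general theory of that model \cite{HR}.

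In this paper we give a proof that needs none of these. The main idea is to use an orthogonal basis of the lattice instead of a hyperbolic one, and the homogeneous coordinate ring instead of a chart. In the special fiber, the spin condition then forces certain Pl\"ucker coordinates to vanish, and no signs have to be computed. The Cauchy--Binet formula supplies the only other relations we need beyond the Pl\"ucker relations.

\subsection{Main Results}
Let $F_0$ be a complete discretely valued field with ring of integers $\CO$, uniformizer $\pi_0$ and residue field $k$ of characteristic $p>2$. Let $F=F_0(\pi)$ with $\pi^2=-\pi_0$. Fix $n\geq1$ and put $g=n+1$. Let $(V,\phi)$ be a symmetric bilinear space over $F_0$ with a basis $e_1,\dots,e_{2n},f_1,f_2$ such that
\[
\phi(e_j,e_{2n+1-j})=1,\qquad \phi(f_1,f_1)=\pi_0,\qquad \phi(f_2,f_2)=1,
\]
and all other pairings of basis vectors are zero. We call any such basis a \emph{Witt basis}.

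A self-dual periodic lattice chain $\CL$ in $V$ determines the naive local model $\RM^\naive_\CL$ over $\CO$ and the two spin local models $\RM^\pm_\CL\subset\RM^\naive_\CL\otimes\CO_F$; see \S\ref{sec-models}. Pappas and Rapoport conjectured that $\RM^\pm_\CL$ is flat \cite[Conjecture~8.1]{PR09}. Pappas, Rapoport and Smithling conjectured that $\RM^\naive_\CL$ is topologically flat, meaning that its generic fiber is dense \cite[Conjecture~2.7.1]{PRS}. We give a new proof of the following theorem, which contains both conjectures.

\begin{thm}[{\cite[Theorem~1.3]{YZZ}}]\label{main}
Let $\CL$ be any self-dual periodic lattice chain in $V$.
\begin{enumerate}
\item The scheme $\RM^\pm_\CL$ is flat over $\CO_F$ of relative dimension $n(n+1)/2$. It is normal and Cohen--Macaulay, and its special fiber is reduced.
\item The scheme $\RM^\naive_\CL$ is topologically flat over $\CO$.
\end{enumerate}
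\end{thm}

\subsection{Outline of the proof}
As in \cite{Go1} and \cite{YZZ}, we deduce flatness from topological flatness and reducedness of the special fiber.

In \S\ref{sec-top} we prove topological flatness. A point of the special fiber is a second lattice chain, and one Witt basis splits both chains. Either the point has an evident lift, or a one-parameter unipotent group deforms it so that a certain rank increases. The second case cannot occur at a general point. This is a geometric form of the method of Kottwitz and Rapoport \cite{KR}, who move a permissible alcove upwards by reflections.

In \S\ref{sec-smt}, which is the core of the paper, we prove reducedness for a subscheme $Z$ of a Grassmannian by giving a basis of standard monomials. The relations in Lemma~\ref{relations} are orthogonal analogues of De Concini's symplectic relations \cite{DC}. Tableaux and straightening laws of a related kind, for a non-degenerate form, appear in work of Proctor \cite{Pr} and of El Maazouz and Mandelshtam \cite{EM}. Linear independence is proved by Hodge's induction over Schubert cells \cite{Ho}. What is new here is that this method applies directly to the degenerate fiber, in every odd characteristic.

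In \S\ref{sec-flat} we identify $Z$ with the special fiber at maximal level. We pass to arbitrary level by G\"ortz's intersection argument \cite[\S4.5]{Go1}, as \cite{YZZ} does. That argument shows that the special fiber is Frobenius split. Following \cite{FHLR}, we then get Cohen--Macaulayness from a lemma of Schwede and Singh, whose short proof we include.

Besides textbook material and the basic theory of parahoric group schemes and affine flag varieties, we quote two results. One is the existence of a common apartment (Proposition~\ref{apartment}). The other is the Frobenius splitting of affine Schubert varieties (Theorem~\ref{splitting}), which is also used in \cite{YZZ}. No result of \cite{YZZ,Y1,Y2} is used.

\subsection{Notation}
We write $[i,j]=\{i,i+1,\dots,j\}$, and $J^c$ for the complement of $J$ in $[1,2g]$. The dual of a lattice $\Lambda$ with respect to $\phi$ is $\Lambda^\vee$. A subscript $k$, $F$ or $R$ denotes base change.

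\section{Naive and spin local models}\label{sec-models}

\subsection{The moduli problems}
A \emph{self-dual periodic lattice chain} is a non-empty set $\CL$ of lattices in $V$ which is totally ordered by inclusion and stable under duality and under multiplication by $\pi_0^{\pm1}$.

\begin{defn}[\cite{RZ}]
The \emph{naive local model} $\RM^\naive_\CL$ is the projective $\CO$-scheme whose $R$-points are the families $(\CF_\Lambda)_{\Lambda\in\CL}$ such that:
\begin{itemize}
\item[LM1.] $\CF_\Lambda\subset\Lambda_R$ is locally a direct summand of rank $g$;
\item[LM2.] $\CF_\Lambda$ and $\CF_{\Lambda^\vee}$ are orthogonal for the perfect pairing $\Lambda_R\times\Lambda^\vee_R\to R$;
\item[LM3.] each inclusion $\Lambda\subset\Lambda'$ maps $\CF_\Lambda$ into $\CF_{\Lambda'}$, and the isomorphism $\pi_0\colon\Lambda\to\pi_0\Lambda$ maps $\CF_\Lambda$ onto $\CF_{\pi_0\Lambda}$.
\end{itemize}
\end{defn}

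Since $V_F$ is split, there is a generator $\omega$ of $\bigwedge^{2g}V_F$ for which the Hodge star operator $a$ on $\bigwedge^gV_F$, given by
\begin{equation}\label{star}
\xi\wedge a(\eta)=(\textstyle\bigwedge^g\phi)(\xi,\eta)\,\omega,
\end{equation}
is an involution. It is unique up to sign, and is the operator of \cite[\S7]{PR09}. Let $W_\pm$ be its $\pm1$-eigenspace.

\begin{defn}[\cite{PR09}]
The \emph{spin local model} $\RM^\pm_\CL$ is the closed subscheme of $\RM^\naive_\CL\otimes\CO_F$ defined by the condition:
\begin{itemize}
\item[LM4$\pm$.] for all $\Lambda\in\CL$, the line $\bigwedge^g\CF_\Lambda\subset\bigwedge^g\Lambda_R$ lies in $(W_\pm\cap\bigwedge^g\Lambda_{\CO_F})\otimes_{\CO_F}R$.
\end{itemize}
\end{defn}

The generic fiber of $\RM^\naive_\CL$ is the variety of totally isotropic $g$-planes in $V$. Over $F$ it has two connected components $\OGr_\pm$, which are the generic fibers of $\RM^\pm_\CL$ \cite[\S8.2]{PR09}. They are smooth of dimension $n(n+1)/2$. Two isotropic $g$-planes that meet in dimension $g-1$ lie in different components.

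There is a complete discrete valuation ring containing $\CO$, with uniformizer $\pi_0$ and algebraically closed residue field. Both moduli problems commute with this faithfully flat base change, and all assertions of Theorem~\ref{main} descend along it. \emph{From now on we assume that $k$ is algebraically closed.}

\subsection{Self-dual lattice chains}\label{subsec-chains}
The discriminant of $\phi$ has odd valuation and $\dim V$ is even, so $\Lambda^\vee$ is never a multiple of $\Lambda$. We can therefore number the members of $\CL$ in strictly increasing order as $(\Lambda_s)_{s\in\BZ}$, in such a way that
\begin{equation}\label{index}
\Lambda_s^\vee=\Lambda_{-1-s},\qquad \pi_0^{-1}\Lambda_s=\Lambda_{s+2m}
\end{equation}
for some $m\geq1$. We write $\CF_s$ for $\CF_{\Lambda_s}$. By LM2 and LM3, a point of $\RM^\naive_\CL$ is determined by the $\CF_s$ with $-m\leq s<0$.

The \emph{maximal parahoric case} is the case $m=1$. In general $\CL$ is the union of $m$ chains $\CL_0,\dots,\CL_{m-1}$ of this kind, where $\CL_i$ consists of the multiples of $\Lambda_i$ and $\Lambda_i^\vee$.

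A basis of $V$ \emph{splits} a chain if every lattice in the chain is spanned by multiples of the basis vectors.

\begin{prop}[{\cite{BT}; see also \cite{AN,SP}}]\label{apartment}
Any two self-dual periodic lattice chains in $V$ are split by a common Witt basis.
\end{prop}

This is the lattice form of the fact that two facets of the building of $\mathrm{SO}(V)$ lie in one apartment. In the usual formulation, each lattice is the sum of its intersections with the lines $F_0e_j$ and of a lattice $\{v\in V_0\mid\phi(v,v)\in\pi_0^\ell\CO\}$ in the anisotropic complement $V_0$. By Witt cancellation $V_0$ has a basis $f_1,f_2$ as required. This basis splits the latter lattices, because $\pi_0x^2$ and $y^2$ have valuations of different parity for $x,y\in F_0^\times$.

\section{Topological flatness of naive local models}\label{sec-top}

\begin{thm}\label{topflat}
Every point of $\RM^\naive_{\CL,k}$ lies both in the closure of $\OGr_+$ and in the closure of $\OGr_-$ in $\RM^\naive_\CL\otimes\CO_F$. Hence $\RM^\naive_\CL$ and $\RM^\pm_\CL$ are topologically flat, and their special fibers have the same underlying space.
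\end{thm}

\begin{proof}
Let $\rk_s$ be the rank of the map $\CF_s\to\Lambda_s/\Lambda_{s-1}$. This is a lower semicontinuous function on $\RM^\naive_{\CL,k}$, and it depends only on $s$ modulo $2m$. So all the $\rk_s$ are locally constant on a dense open subset. It suffices to treat a $k$-point $x=(\CF_s)$ of this subset.

\smallskip
\emph{Step 1: coordinates.} Let $L_s\subset\Lambda_s$ be the preimage of $\CF_s$. By LM2 we have $L_s^\vee=\pi_0^{-1}L_{-1-s}=L_{2m-1-s}$, so $(L_s)$ is a self-dual periodic chain. Choose a Witt basis that splits both $(\Lambda_s)$ and $(L_s)$. By a \emph{coordinate vector} we mean a basis vector multiplied by a power of $\pi_0$. For such a vector $v$ put
\[
\alpha(v)=\min\{s\mid v\in\Lambda_s\},\qquad \beta(v)=\min\{s\mid v\in L_s\},\qquad \delta(v)=\beta(v)-\alpha(v).
\]
Then $0\leq\delta(v)\leq 2m$, since $\pi_0\Lambda_s\subset L_s\subset\Lambda_s$. Let $v,v'$ be coordinate vectors with $\phi(v,v')=\pi_0^\ell$. Then $v\in\Lambda_s$ if and only if $\pi_0^{-\ell-1}v'\notin\Lambda_s^\vee$, and likewise for $L_s$. This gives
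\begin{equation}\label{dual}
\alpha(v)+\alpha(v')=-2m(\ell+1),\qquad \beta(v)+\beta(v')=-2m\ell,\qquad \delta(v)+\delta(v')=2m.
\end{equation}
In particular,
\begin{equation}\label{fs}
\alpha(f_1)=-2m,\qquad \beta(f_1)=\alpha(f_2)=-m,\qquad \beta(f_2)=0.
\end{equation}

\smallskip
\emph{Step 2: we have $\delta(e_j)\in\{0,2m\}$ for all $j$.} By LM1, the quotients $L_s/L_{s-1}$ and $\Lambda_s/\Lambda_{s-1}$ have the same length. So $\alpha$ and $\beta$ take the same values modulo $2m$ on the basis, counted with multiplicity. By \eqref{fs}, this stays true when we discard $f_1$, $f_2$ and all $e_j$ with $\delta(e_j)\in\{0,2m\}$.

Suppose that some basis vector remains. Then we find coordinate vectors $e,e'$, on two different remaining lines, with $\beta(e)=\alpha(e')$. By \eqref{dual}, suitable coordinate vectors on the two dual lines satisfy the same equation, and passing to them replaces $\delta$ by $2m-\delta$. We may therefore assume that $\delta(e)+\delta(e')\leq2m$, that is,
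\begin{equation}\label{order}
\alpha(e)<\beta(e)=\alpha(e')<\beta(e')\leq\alpha(e)+2m.
\end{equation}
We define a subspace $U$ and an isometry $u_z$ of $V\otimes_\CO\CO[z]$ as follows.
\begin{itemize}
\item Suppose $\phi(e,e')=0$. Let $U=\langle e,e'\rangle$, and let $U'$ be the sum of the two dual lines. Put $u_z(e)=e+ze'$ and $u_z(e')=e'$, and let $u_z$ act on $U'$ by the inverse transpose.
\item Suppose $\phi(e,e')=\pi_0^\ell$. Let $f$ be the coordinate vector with $\phi(f,f)=\pi_0^\ell$, and let $U=\langle e,f,e'\rangle$. Put
\[
u_z(e)=e+zf-\tfrac12z^2e',\qquad u_z(f)=f-ze',\qquad u_z(e')=e'.
\]
By \eqref{dual}, $\alpha(f)$ is the mean of $\alpha(e)$ and $\alpha(e')$, and similarly for $\beta$.
\end{itemize}
In both cases $u_z$ fixes the other basis vectors.

Let $U_0$ be the $\CO$-span of the given basis of $U$; then $u_z$ preserves $U_0[z]$. We have
\begin{align*}
\Lambda_s\cap U&=U_0\quad\text{for }\alpha(e')\leq s<\alpha(e)+2m,\\
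L_s\cap U&=U_0\quad\text{for }\beta(e')\leq s<\beta(e)+2m.
\end{align*}
By \eqref{order}, these two ranges cover a full period. So for every $s$, the map $u_z$ preserves the $U$-component of $\Lambda_s[z]$ or that of $L_s[z]$. In the first case the same holds for $U'$, by duality. It follows that $u_z(L_s[z])$ lies between $\pi_0\Lambda_s[z]$ and $\Lambda_s[z]$, and that its image in $\Lambda_s\otimes k[z]$ is a direct summand of rank $g$. These images satisfy LM2 and LM3, because $u_z$ is an isometry that does not depend on $s$. We obtain a morphism $\mathbb A^1_k\to\RM^\naive_{\CL,k}$, $z\mapsto x_z$, with $x_0=x$.

Now take $s=\beta(e)=\alpha(e')$. At $x_z$, the $U$-component of $\CF_s$ is spanned by $u_z(e)$. Its image in $\Lambda_s/\Lambda_{s-1}$ is $ze'$ or $-\frac12z^2e'$. So $U$ contributes $0$ to $\rk_s(x)$, and contributes $1$ to $\rk_s(x_z)$ for $z\neq0$. By semicontinuity, the other components contribute at least as much for general $z$ as for $z=0$. Thus $\rk_s$ is not constant near $x$, which is a contradiction.

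\smallskip
\emph{Step 3: lifting.} By Step 2 and \eqref{dual}, exactly one of $e_j$ and $e_{2n+1-j}$ has $\delta=0$. For $\varepsilon=\pm1$, the subspace
\[
\CF^\varepsilon=\langle e_j\mid\delta(e_j)=0\rangle\oplus\langle f_1+\varepsilon\pi f_2\rangle\subset V_F
\]
is therefore totally isotropic of dimension $g$. Its intersections with the lattices $\Lambda_{s,\CO_F}$ form an $\CO_F$-point of $\RM^\naive_\CL$.

This point specializes to $x$. It is enough to check this for $-m\leq s<0$. On the lines $F_0e_j$ it follows from Step 2. On the plane $\langle f_1,f_2\rangle$, \eqref{fs} shows that $\Lambda_s$ has the basis $f_1,f_2$ and that $\CF_s$ is spanned by $f_1$, which is the reduction of $f_1+\varepsilon\pi f_2$. Finally, the two subspaces $\CF^\varepsilon$ meet in dimension $g-1$. So one lies in $\OGr_+$ and the other in $\OGr_-$.
\end{proof}

\section{Standard monomials}\label{sec-smt}

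This section is independent of the previous ones. Fix an odd integer $d$ with $0<d<2g$, and put $A=[1,d]$ and $B=[d+1,2g]$. On $k^{2g}$, with standard basis $v_1,\dots,v_{2g}$, consider the forms
\[
b_A(x,y)=\sum_{j\in A}x_jy_j,\qquad b_B(x,y)=\sum_{j\in B}x_jy_j.
\]
We write $\CF^\perp$ for the orthogonal complement of $\CF$ with respect to $b_A+b_B$.

The letters $I,J$ denote $g$-element subsets of $[1,2g]$, and $P_J$ is the corresponding Pl\"ucker coordinate on $\Gr(g,2g)$. We encode $J$ by the path
\[
h_J(\ell)=2\,\bigl|J\cap[1,\ell]\bigr|-\ell\qquad(0\leq\ell\leq2g).
\]
It starts and ends at height $0$, and its $j$-th step goes up exactly when $j\in J$. Inequalities between paths are meant pointwise. Since $d$ is odd, $h_J(d)\neq0$.

\begin{defn}
Let $Z\subset\Gr(g,2g)_k$ be the closed subscheme of those $\CF$ for which
\begin{itemize}
\item[Z1.] $b_B(\CF,\CF)=0$;
\item[Z2.] $b_A(\CF^\perp,\CF^\perp)=0$;
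\item[Z3.] $P_J(\CF)=0$ whenever $h_J(d)<0$.
\end{itemize}
Let $S$ be its homogeneous coordinate ring, that is, the subalgebra of $\bigoplus_r\Gamma(Z,\CO_Z(r))$ generated by the $P_J$. A monomial $P_{J_1}\cdots P_{J_r}$ of degree $r\geq1$ is \emph{standard} if
\[
h_{J_1}\geq\dots\geq h_{J_{r-1}}\geq|h_{J_r}|\qquad\text{and}\qquad h_{J_r}(d)>0.
\]
\end{defn}

\begin{thm}\label{smt}
For each $r\geq1$, the standard monomials of degree $r$ form a basis of $S_r$. The scheme $Z$ is reduced.
\end{thm}

\subsection{Straightening}

\begin{lemma}\label{relations}
The following relations hold in $S$.
\begin{enumerate}
\item If $\emptyset\neq D\subset B\cap I\cap J$, then
\[
P_IP_J=\sum_E\pm P_{(I\setminus D)\cup E}\,P_{(J\setminus D)\cup E},
\]
where $E$ runs over the subsets of $B\setminus(I\cup J)$ with $|E|=|D|$.
\item If $\emptyset\neq D\subset A\setminus(I\cup J)$, then
\[
P_IP_J=\sum_E\pm P_{(I\setminus E)\cup D}\,P_{(J\setminus E)\cup D},
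\]
where $E$ runs over the subsets of $A\cap I\cap J$ with $|E|=|D|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $Z$, write $\CF$ as the row space of a $g\times2g$ matrix with columns $c_1,\dots,c_{2g}$. Put $c_E=\bigwedge_{j\in E}c_j$, so that $P_J=c_J$. Condition Z1 is the equality of $g\times g$ matrices
\[
\sum_{j\in D}c_jc_j^{\,t}=-\sum_{j\in B\setminus D}c_jc_j^{\,t}.
\]
Take the $|D|$-th exterior power of both sides. By the Cauchy--Binet formula,
\[
c_D\otimes c_D=(-1)^{|D|}\sum_{E\subset B\setminus D,\ |E|=|D|}c_E\otimes c_E.
\]
Now wedge the first factor with $c_{I\setminus D}$ and the second with $c_{J\setminus D}$. The terms in which $E$ meets $I\cup J$ vanish, and we get (1), with signs depending only on the index sets. For (2), apply the same argument to $\CF^\perp$, $A$, $I^c$ and $J^c$, using Z2 and the identity $P_{J^c}(\CF^\perp)=\pm P_J(\CF)$.
\end{proof}

\begin{prop}\label{span}
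The standard monomials of degree $r$ span $S_r$.
\end{prop}

\begin{proof}
Give $P_J$ the weight
\[
\sum_{j\in J\cap B}2^{-j}-\sum_{j\in J\cap A}2^{j},
\]
and give a monomial the sum of the weights of its factors. We argue by descending induction on the weight, among the finitely many monomials of degree $r$.

The Pl\"ucker relations express any monomial in terms of monomials $P_{J_1}\cdots P_{J_r}$ with $h_{J_1}\geq\dots\geq h_{J_r}$ \cite[Chapters~8--9]{Fu}. They preserve the multiset of indices, and hence the weight. So consider a monomial of this form which is non-zero and not standard. By Z3, all its paths are positive at $d$. Hence $r\geq2$, and the sets $I=J_{r-1}$ and $J=J_r$ satisfy $h_I(\ell)+h_J(\ell)<0$ for some $\ell\neq d$. Put $T=[1,\ell]$. Then
\[
\tfrac12\bigl(h_I(\ell)+h_J(\ell)\bigr)=|T\cap I\cap J|-|T\setminus(I\cup J)|=|T^c\setminus(I\cup J)|-|T^c\cap I\cap J|,
\]
so both differences are negative.

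If $\ell>d$, apply Lemma~\ref{relations}(1) with $D=T^c\cap I\cap J$. Each set $E$ in the sum is too large to lie in $T^c\setminus(I\cup J)$, so it contains an index $\leq\ell$. Therefore $\sum_{j\in E}2^{-j}\geq2^{-\ell}>\sum_{j\in D}2^{-j}$.

If $\ell<d$, apply Lemma~\ref{relations}(2) with $D=T\setminus(I\cup J)$. Each set $E$ in the sum is too large to lie in $T\cap I\cap J$, so it contains an index $>\ell$. Therefore $\sum_{j\in E}2^{j}\geq2^{\ell+1}>\sum_{j\in D}2^{j}$.

In both cases the monomial is a linear combination of monomials of larger weight.
\end{proof}

\subsection{Linear independence}
For $k$-points, Z3 follows from Z1. Indeed, the projection of $\CF$ to $k^B$ is totally isotropic, so it has dimension at most $|B|/2$, while $h_J(d)<0$ means that $|J\cap B|>|B|/2$.

Call $J$ a \emph{Dyck set} if $h_J\geq0$. For such a $J$, let $C_J\subset Z(k)$ be the set of those $\CF$ whose row echelon form has its pivots in the columns $J$. For $\CF\in C_J$, the first $\ell$ columns have rank $|J\cap[1,\ell]|$. Hence
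\begin{equation}\label{cell}
\text{on $C_J$, the coordinate $P_J$ is nowhere zero, and $P_I=0$ unless $h_I\leq h_J$.}
\end{equation}

\begin{lemma}\label{cells}
Let $J$ be a Dyck set.
\begin{enumerate}
\item If $I$ is a Dyck set with $h_I\leq h_J$, then $C_I$ lies in the closure of $C_J$.
\item If $|h_I|=h_J$ and $h_I(d)>0$, then $P_I$ is non-zero at some point of $C_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One passes from $h_I$ to $h_J$ by turning valleys into peaks, one at a time. So we may assume that $j\notin I$, $j+1\in I$, and that $J$ is obtained from $I$ by replacing $j+1$ with $j$. Consider the column operations
\[
(c_j,c_{j+1})\longmapsto
\begin{cases}
(xc_j+yc_{j+1},\ -yc_j+xc_{j+1}),\quad x^2+y^2=1,&\text{if }j\neq d,\\
(c_j+yc_{j+1},\ c_{j+1}),\quad y\in k,&\text{if }j=d.
\end{cases}
\]
They preserve $Z(k)$. For $j\neq d$ they are isometries of both $b_A$ and $b_B$. For $j=d$ they change only column $d$ of $\CF$ and only column $d+1$ of $\CF^\perp$, and these columns do not enter Z1 and Z2 respectively.

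If $y\neq0$, the operation moves the pivot from column $j+1$ to column $j$, so it maps $C_I$ into $C_J$. The identity lies in the closure of the set of operations with $y\neq0$. This proves (1).

(2) For $j\in J$, let $j'$ be the smallest index $>j$ with $h_J(j')=h_J(j-1)$. This is the usual matching of up-steps with down-steps, so the pairs $\{j,j'\}$ partition $[1,2g]$. Let $\CF$ be spanned by the vectors
\[
w_j=\begin{cases}v_j&\text{if }j\leq d<j',\\ v_j+\sqrt{-1}\,v_{j'}&\text{otherwise}\end{cases}\qquad(j\in J).
\]
Then $\CF^\perp$ is spanned by the same vectors, with $v_{j'}$ in place of $v_j$ in the first case. So Z1 and Z2 hold, and $\CF\in C_J$.

Since $h_J>0$ on $[j,j'-1]$, we have either $h_I=h_J$ or $h_I=-h_J$ on the whole of $[j-1,j']$. Thus $I$ contains exactly one of $j$ and $j'$. If $j\leq d<j'$, it contains $j$, because $h_I(d)>0$. It follows that $P_I(\CF)\neq0$.
\end{proof}

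\begin{prop}\label{independent}
Let $J$ be a Dyck set and let $r\geq1$. The standard monomials $P_{J_1}\cdots P_{J_r}$ with $|h_{J_1}|\leq h_J$ are linearly independent as functions on the affine cone over $C_J$.
\end{prop}

\begin{proof}
We use induction on $r$. Let $r=1$. Since $|h_{J_1}|$ is the path of a Dyck set, Lemma~\ref{cells} shows that $P_{J_1}$ does not vanish identically on $C_J$. The group $\{\pm1\}^{2g}$ of sign changes preserves $C_J$, and it acts on the Pl\"ucker coordinates by pairwise distinct characters. So the functions $P_{J_1}$ are linearly independent.

Let $r\geq2$, and suppose that there is a non-trivial relation. The sets $J_1$ occurring in it are Dyck sets. Choose one of them, say $I$, whose path is minimal. By Lemma~\ref{cells}(1), the relation also holds on $C_I$. By \eqref{cell}, the terms with $J_1\neq I$ vanish there, and we can cancel $P_I$ from the others. This leaves a non-trivial relation on $C_I$ among standard monomials $P_{J_2}\cdots P_{J_r}$ with $|h_{J_2}|\leq h_I$, contrary to the induction hypothesis.
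\end{proof}

\begin{proof}[Proof of Theorem~\ref{smt}]
For $J=[1,g]$ the condition $|h_{J_1}|\leq h_J$ always holds. So the standard monomials of degree $r$ are linearly independent as functions on the cone over $Z(k)$. By Proposition~\ref{span}, they form a basis of $S_r$, and no non-zero element of $S_r$ vanishes on $Z(k)$. Hence $S$ is reduced, and so is $Z=\operatorname{Proj}S$.
\end{proof}

\begin{remark}
Take $g=d=2i+1$. On the chart $P_A\neq0$, the subspace $\CF$ is the row space of a matrix $(1\ \ X)$, and $Z$ has the coordinate ring $k[X]/(XX^t,X^tX,\bigwedge^{i+1}X)$. Up to a change of basis, this is the ring whose reducedness is the key step in \cite{YZZ}.
\end{remark}

\section{Flatness of the spin local model}\label{sec-flat}

\subsection{Maximal parahoric case}

\begin{prop}\label{maximal}
If $m=1$, then $\RM^\pm_{\CL,k}=(\RM^\naive_{\CL,k})_{\mathrm{red}}$.
\end{prop}

\begin{proof}
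The lattice $\Lambda=\Lambda_{-1}$ satisfies $\Lambda\subset\Lambda^\vee\subset\pi_0^{-1}\Lambda$. Since $p\neq2$ and every unit of $\CO$ is a square, $\Lambda$ has an orthogonal basis $v_1,\dots,v_{2g}$ with $\phi(v_j,v_j)=\pi_0$ for $j\leq d$ and $\phi(v_j,v_j)=1$ for $j>d$. The discriminant shows that $d$ is odd. We use the notation of \S\ref{sec-smt}, and we give $\Lambda^\vee$ the dual basis.

A point of $\RM^\naive_{\CL,k}$ is determined by $\CF=\CF_\Lambda$, and LM2 says that $\CF_{\Lambda^\vee}=\CF^\perp$. Modulo $\pi_0$, the inclusion $\Lambda\to\Lambda^\vee$ is the projection onto the coordinates in $B$, and $\pi_0\colon\Lambda^\vee\to\Lambda$ is the projection onto those in $A$. So LM3 amounts to Z1 and Z2.

Put $v_J=\bigwedge_{j\in J}v_j$. By \eqref{star}, we have $a(v_J)=\pm c\,\pi_0^{|J\cap A|}v_{J^c}$ for a constant $c\in F^\times$. From $a^2=1$ we get $c^2\pi_0^d=\pm1$, and hence
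\[
a(v_J)\in\pi^{h_J(d)}\CO_F^\times\,v_{J^c}.
\]
So if $\sum x_Jv_J$ lies in $W_\pm\cap\bigwedge^g\Lambda_{\CO_F}$, then $x_J\in\pi^{-h_J(d)}\CO_F^\times\,x_{J^c}$. In particular, $\pi$ divides $x_J$ whenever $h_J(d)<0$. Thus LM4$\pm$ implies Z3 over any $k$-algebra.

We have obtained closed immersions $\RM^\pm_{\CL,k}\subset Z\subset\RM^\naive_{\CL,k}$. The three schemes have the same underlying space by Theorem~\ref{topflat}, and $Z$ is reduced by Theorem~\ref{smt}. Hence $\RM^\pm_{\CL,k}=Z=(\RM^\naive_{\CL,k})_{\mathrm{red}}$.
\end{proof}

\subsection{General parahoric case}
Now let $\CL=\CL_0\cup\dots\cup\CL_{m-1}$ be arbitrary, and let $q_i\colon\RM^\naive_{\CL,k}\to\RM^\naive_{\CL_i,k}$ be the forgetful maps. The spin condition is imposed one lattice at a time. So Proposition~\ref{maximal} gives an equality of schemes
\begin{equation}\label{intersection}
\RM^\pm_{\CL,k}=\bigcap_iq_i^{-1}\bigl((\RM^\naive_{\CL_i,k})_{\mathrm{red}}\bigr).
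\end{equation}
Choose a Witt basis that splits $\CL$, and replace $\pi_0$ by $t$ in the Gram matrix and in the bases of the lattices. This defines a quadratic space and a chain over $k((t))$ with the same reductions $\Lambda_{s,k}$, the same transition maps and the same pairings. By \eqref{intersection}, the two spin local models have the same special fiber. To study this fiber, we may therefore assume that $F_0=k((t))$ and $\pi_0=t$.

Let $G=\mathrm{GO}(V,\phi)$, and let $\CG$ be the smooth $k[[t]]$-group scheme of similitudes of $\CL$. Its neutral component $\CG^\circ$ is a parahoric group scheme for $G^\circ$; see \cite{BT} and \cite[Theorem~3.16]{RZ}. Put $\Fl_\CL=LG/L^+\CG$. Its $R$-points are the chains of $R[[t]]$-lattices which are, \'etale locally on $R$, of the form $(\gamma\Lambda_{s,R[[t]]})_s$ with $\gamma\in G(R((t)))$. The next lemma is standard (cf.\ \cite[\S3]{PRS}); we include a proof for our group.

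\begin{lemma}\label{embedding}
\leavevmode
\begin{enumerate}
\item The ind-scheme $\Fl_\CL$ is the partial affine flag variety $LG^\circ/L^+\CG^\circ$.
\item Sending $(\CF_s)$ to the chain of preimages $L_s\subset\Lambda_{s,R[[t]]}$ defines a closed immersion $\RM^\naive_{\CL,k}\to\Fl_\CL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\gr_s=\Lambda_s/\Lambda_{s-1}$. By \eqref{index}, $\phi$ pairs $\gr_s$ perfectly with $\gr_{-s}$. So $\gr_0$ and $\gr_m$ are quadratic spaces. The first has odd dimension because of the discriminant, and then so does the second, because $\dim V$ is even. Modulo a connected unipotent group, $\CG_k$ is generated by the scalars and
\[
\mathrm O(\gr_0)\times\mathrm O(\gr_m)\times\prod_{0<s<m}\mathrm{GL}(\gr_s).
\]
This product has four components, and the scalar $-1$ is not in the neutral one. Hence $\CG_k$ has at most two components. The reflection $\tau$ in $f_2$ lies in $\CG(k[[t]])$ and has determinant $-1$. It follows that $G=G^\circ\sqcup\tau G^\circ$ and $\CG=\CG^\circ\sqcup\tau\CG^\circ$, which gives (1).

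(2) By LM1, $L_s/L_{s-1}$ is locally free over $R$ of rank $\dim\gr_s$. By LM2, the dual of $L_s$ for the form $t^{-1}\phi$ is $L_{-1-s}$. Non-degenerate symmetric forms of the same rank are \'etale locally isomorphic. So, \'etale locally, there are isomorphisms $\gr_{s,R}\to L_s/L_{s-1}$, periodic in $s$, which carry the pairings induced by $\phi$ to those induced by $t^{-1}\phi$. By lifting them on the Witt basis, we get a linear map $\gamma$ with $\gamma\Lambda_{s,R[[t]]}=L_s$ for all $s$.

Define $\theta$ by $t^{-1}\phi(\gamma x,\gamma y)=\phi(\theta x,y)$. Then $\theta$ is self-adjoint, and $\theta-1$ maps $\Lambda_{s,R[[t]]}$ into $\Lambda_{s-1,R[[t]]}$ for all $s$. Since $p\neq2$, the binomial series for $\theta^{-1/2}$ is defined and converges. The map $\gamma\theta^{-1/2}$ is a similitude which carries $\Lambda_{s,R[[t]]}$ to $L_s$. Hence $(L_s)\in\Fl_\CL(R)$. The resulting morphism is a monomorphism with proper source, so it is a closed immersion.
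\end{proof}

We use the following general theorem.

\begin{thm}[{\cite[Theorem~0.3 and \S9]{PR08}, \cite[Theorems~4.1 and~4.25]{FHLR}}]\label{splitting}
Let $H$ be a connected reductive group over $k((t))$ which splits over a tamely ramified extension, and assume that $p\nmid|\pi_1(H_{\mathrm{der}})|$. Then every Schubert variety in a partial affine flag variety of $H$ has a Frobenius splitting compatible with all the Schubert varieties that it contains.
\end{thm}

It applies to $G^\circ$, which splits over $F$ and whose derived group $\mathrm{SO}(V)$ has fundamental group of order $2$.

\begin{prop}\label{Fsplit}
The scheme $\RM^\pm_{\CL,k}$ is Frobenius split. In particular, it is reduced.
\end{prop}

\begin{proof}
The projections $\rho_i\colon\Fl_\CL\to\Fl_{\CL_i}$ are smooth and proper, with flag varieties as fibers. A point of $\Fl_\CL$ is already an increasing periodic chain, which accounts for LM3. The remaining conditions each involve only one of the chains $\CL_i$. Hence, as subschemes of $\Fl_\CL$,
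\[
\RM^\pm_{\CL,k}=\bigcap_i\rho_i^{-1}(\RM^\pm_{\CL_i,k}).
\]
By Proposition~\ref{maximal}, each $\rho_i^{-1}(\RM^\pm_{\CL_i,k})$ is reduced, proper and stable under $L^+\CG^\circ$. So it is a finite union of Schubert varieties. In each connected component of $\Fl_\CL$, choose one Schubert variety that contains all those occurring, and apply Theorem~\ref{splitting} to it. Unions and scheme-theoretic intersections of compatibly split subschemes are compatibly split, and split schemes are reduced \cite[Proposition~1.2.1]{BK}.
\end{proof}

\subsection{Proof of the main theorem}
The last ingredient is a special case of a result of Schwede and Singh \cite[Appendix~A]{HMS}. We recall their argument.

\begin{lemma}\label{CM}
Let $(R,\mathfrak m)$ be a local domain essentially of finite type over $k[[\pi]]$, with $0\neq\pi\in\mathfrak m$. If $R[1/\pi]$ is Cohen--Macaulay and $R/\pi$ is Frobenius split, then $R$ is Cohen--Macaulay.
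\end{lemma}

\begin{proof}
Suppose not. After localizing at a generic point of the non-Cohen--Macaulay locus, we may assume that $R$ is Cohen--Macaulay away from $\mathfrak m$ and has depth $j<\dim R$. By local duality, $H^j_{\mathfrak m}(R)$ has finite length. The module $H^{j-1}_{\mathfrak m}(R/\pi)$ is non-zero, and the connecting map $\partial\colon H^{j-1}_{\mathfrak m}(R/\pi)\to H^j_{\mathfrak m}(R)$ is injective. The Frobenius actions satisfy
\[
\partial\circ\Fr^e=\pi^{p^e-1}\,\Fr^e\circ\partial\qquad(e\geq1).
\]
The left side is injective, because $R/\pi$ is split. The right side is zero for large $e$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We return to an arbitrary $F_0$ with residue field $k$. Part (2) is contained in Theorem~\ref{topflat}.

For part (1), let $\RM'\subset\RM^\pm_\CL$ be the schematic closure of the generic fiber, and let $\mathcal J$ be its ideal sheaf. By Theorem~\ref{topflat}, the schemes $\RM'_k\subset\RM^\pm_{\CL,k}$ have the same points. The second is reduced by Proposition~\ref{Fsplit}, so they are equal. As $\RM'$ is flat, this gives $\mathcal J=\pi\mathcal J$. But $\mathcal J$ is killed by a power of $\pi$, so $\mathcal J=0$. Thus $\RM^\pm_\CL$ is flat with reduced special fiber. Its generic fiber is $\OGr_\pm$, so it is integral and has relative dimension $n(n+1)/2$.

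If $F_0=k((t))$, then $\RM^\pm_\CL$ is Cohen--Macaulay by Proposition~\ref{Fsplit} and Lemma~\ref{CM}, and hence so is its special fiber. We saw after \eqref{intersection} that the special fiber does not depend on $F_0$. By flatness, $\RM^\pm_\CL$ is therefore Cohen--Macaulay for every $F_0$. Finally, it is regular in codimension one, because its generic fiber is smooth and its special fiber is reduced. By Serre's criterion it is normal.
\end{proof}

\end{document}
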